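\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prp}[subsection]{Proposition}
\newtheorem{lmm}[subsection]{Lemma}
\newtheorem{thm2}[subsubsection]{Theorem}
\newtheorem{prp2}[subsubsection]{Proposition}
\newtheorem{lmm2}[subsubsection]{Lemma}
\newtheorem{crl2}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[subsection]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection.\alph{equation}}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dlog}{dlog}

\title[On the $p$-dimension of fields]{On the $p$-dimension of fields:\\ a simpler proof of the theorem of Gabber and Orgogozo}
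\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

To a field $k$ and a prime $p$ one attaches an invariant $\dim_p(k)\in\mathbf N\cup\{\infty\}$. When $p$ is invertible in $k$, it is the cohomological $p$-dimension $\cd_p(k)$ of the absolute Galois group $G_k$. In characteristic $p$ that number never exceeds $1$, and one works instead with the groups
$$\HH^{i+1}_p(k)=\HH^1_{\text{\'et}}(k,\Omega^i_{\log}).$$
Here $\Omega^i$ is the sheaf of absolute $i$-forms, and $\Omega^i_{\log}$ is the additive subsheaf generated by the forms $\dlog x_1\wedge\dots\wedge\dlog x_i$.

\begin{dfn}[K.~Kato, \cite{Kato}]
For $k$ of characteristic $p$, $\dim_p(k)$ is the infimum of the integers $n\ge0$ such that $[k:k^p]\le p^n$ and $\HH_p^{n+1}$ vanishes on all finite extensions of $k$.
\end{dfn}

We give a new proof of the following formula, which Kato had conjectured.

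\begin{thm}[O.~Gabber and F.~Orgogozo, \cite{GO}]\label{main}
If $A$ is an excellent henselian local domain, with fraction field $K$ and with residue field $k$ of characteristic $p>0$, then
$$\dim_p(K)=\dim(A)+\dim_p(k).$$
\end{thm}

Discrete valuation rings were treated by Kato (\ref{kato}), whose result we take as given, as does \cite{GO}. For earlier work in dimension two, see Kato's argument in \cite[\S5]{Saito} and T.~Kuzumaki's paper \cite{Kuzumaki}. The analogue for primes invertible in $A$ is discussed in \cite[XVIII$_{\mathrm B}$]{ILO}, and non-discrete valuations are studied in \cite{ILM}.

The only proof of the general case that we know of is that of \cite{GO}. It reduces to a complete ring by Popescu's theorem, then algebraizes this ring in one direction by means of the Cohen--Gabber structure theorem and Elkik's theorem. In equal characteristic it also uses the Kato--Kuzumaki bound for transcendental extensions and Kato's trace on differential forms. In mixed characteristic it uses Epp's theorem and the Fujiwara--Gabber comparison theorem. We make two changes.

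In equal characteristic we neither complete nor algebraize. The group that has to vanish is the cokernel of $1-C$ on forms of top degree, where $C$ is the Cartier operator. We consider the same cokernel for every finitely generated $A$-module with a $p^{-1}$-linear endomorphism. This allows us to pass to submodules and quotients, and the vanishing comes down to Hensel's lemma (\ref{hensel}).

In mixed characteristic we work with Galois groups. An explicit computation with symbols (\ref{symbol}) shows that, for a discretely valued field, the cohomology in high degrees is controlled by the completion and by the \emph{unramified} Galois extensions (\ref{criterion}). For the fraction field of a power series ring, such an extension is algebraized by truncating the coefficients of one polynomial (\ref{standard}).

As a result, the theorems of Elkik, Fujiwara--Gabber and Kato--Kuzumaki and the trace on forms are not used, and what we need of the Cohen--Gabber theorem is one short lemma (\ref{parameters}). Besides standard commutative algebra and cohomology, the inputs are Kato's theorem and, in mixed characteristic only, the theorems of Popescu and Epp. We do not discuss the complement on affine open subsets given in \cite[\S6]{GO}.

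Several ideas are borrowed. From \cite{GO} come the induction giving the lower bound and the frame of the mixed characteristic argument: completing by Popescu's theorem, applying the equal characteristic case along the special fibre, and combining Epp's theorem with corestriction in top degree. The use of Weierstrass division to reach a relative curve goes back to M.~Artin \cite[XIX]{SGA4} and to Gabber, and the proof of \ref{parameters} is Gabber's, shortened by the finiteness of the $p$-rank. Cartier modules, and their relation to Frobenius modules that underlies \ref{phi}, come from \cite{Gabber} and \cite{BB}. For strictly henselian rings, \ref{hensel} belongs to the circle of ideas of the Riemann--Hilbert correspondence for such modules \cite{Sch}, and we do not claim that case as new. Lemma \ref{symbol} uses the factorization into linear polynomials of Bass and Tate \cite{BT}, and \ref{acyclic} is a cohomological relative of the relative projectivity studied by Haran, Jarden and Pop \cite{HJP}.

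Section \ref{prelim} expresses the $p$-dimension in terms of Cartier modules. The lower bound is proved in \S\ref{lower}, and the upper bound in \S\ref{equal} (equal characteristic) and \S\ref{mixed} (mixed characteristic). The appendix (\S\ref{appendix}) contains Lemma \ref{parameters}.

\section{$p$-dimension: reminders and complements}\label{prelim}

\subsection{$p$-rank}
The \emph{$p$-rank} of a field $k$ of characteristic $p$ is the number $r\le\infty$ defined by $[k:k^p]=p^r$. When finite, it is the cardinality of any $p$-basis and the dimension of $\Omega^1_k$. It is unchanged by a finite extension $k'/k$, because $[k'^p:k^p]=[k':k]$. It is also unchanged by a separable algebraic extension, which preserves $p$-bases. Since $\Omega^{r+1}$ vanishes on the finite extensions of $k$, we have
\begin{equation}\label{bounds}
r\le\dim_p(k)\le r+1 .
\end{equation}
We use the following standard fact.

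\begin{prp2}[E.~Kunz, {\cite[2.3 and 2.6]{Kunz}}]\label{kunz}
Let $A$ be an excellent local domain of characteristic $p$ whose residue field has finite $p$-rank $r$. Then $A$ is finite over $A^p$, and $\Frac A$ has $p$-rank $\dim(A)+r$.
\end{prp2}

\subsection{The group $\HH^{r+1}_p(k)$}
Let $A$ be a noetherian ring of characteristic $p$. By a \emph{Cartier module} over $A$ we mean a \emph{finitely generated} $A$-module $M$ with an additive map $C\colon M\to M$ such that $C(a^pm)=aC(m)$. The map $C$ extends to localizations of $M$ by $C(m/s^p)=C(m)/s$. We put
$$h(M)=M/(1-C)M .$$
By the snake lemma, the functor $h$ is right exact.

Let $k$ be a field with a finite $p$-basis $b_1,\dots,b_r$. Define $c\colon k\to k$ by
$$c\Big(\sum_\alpha\lambda_\alpha^p\,b^\alpha\Big)=\lambda_0\qquad(\alpha\in\{0,\dots,p-1\}^r).$$
This makes $k$ a Cartier module. Under the isomorphism $k\simeq\Omega^r_k$ given by $\dlog b_1\wedge\dots\wedge\dlog b_r$, the map $c$ is the Cartier operator. All $r$-forms are closed, so there is an exact sequence of \'etale sheaves $0\to\Omega^r_{\log}\to\Omega^r\xrightarrow{1-C}\Omega^r\to0$ (\cite[chap.~0, \S2.4]{Illusie}). Hence
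\begin{equation}\label{top}
\HH^{r+1}_p(k)\simeq k/(1-c)k=h(k).
\end{equation}

\begin{lmm2}\label{phi}
Let $V$ be a simple Cartier module over $k$ with $C\neq0$. There is an additive map $\varphi\colon V\to V$ such that
$$\varphi(\lambda v)=\lambda^p\varphi(v),\qquad C(\lambda\varphi(v))=c(\lambda)v\qquad(\lambda\in k,\ v\in V).$$
In particular $C\varphi=1$, and $\varphi$ takes bases to bases.
\end{lmm2}

\begin{proof}
The additive map $\iota\colon V\to V^{\oplus p^r}$, $w\mapsto(C(b^\alpha w))_\alpha$, satisfies $\iota(\lambda^pw)=\lambda\iota(w)$. Its kernel $\{w: C(kw)=0\}$ is a proper Cartier submodule, hence zero. As $\dim_{k^p}V=p^r\dim_kV$, the map $\iota$ is bijective. Put $\varphi(v)=\iota^{-1}(v,0,\dots,0)$, with $v$ in position $\alpha=0$. Both formulas follow. Finally, applying $C$ to a relation $\sum\lambda_i\varphi(e_i)=0$ in which some $\lambda_i$ equals $1$ gives a nontrivial relation $\sum c(\lambda_i)e_i=0$.
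\end{proof}

\begin{prp2}\label{field}
A field $k$ of finite $p$-rank $r$ has $p$-dimension $r$ if and only if $h(V)=0$ for every Cartier module $V$ over $k$.
\end{prp2}

\begin{proof}
A finite extension of $k$, with its own operator $c$, is a Cartier module over $k$. So the condition is sufficient, by \eqref{top}.

Conversely, suppose $\dim_p(k)=r$. By right exactness we may take $V$ simple, and the case $C=0$ is trivial. Choose a basis $e_1,\dots,e_s$ and write $\varphi(e_j)=\sum_ia_{ij}e_i$. The equations $y_i=\sum_ja_{ij}y_j^p$ define a finite $k$-scheme of degree $p^s$, since $(a_{ij})$ is invertible. This scheme is \'etale, since the Jacobian matrix is the identity. So there is a nonzero solution $(y_i)$ in a finite separable extension $k'$.

Define $c$ on $k'$ with the same $p$-basis. It commutes with $\Tr=\Tr_{k'/k}$, because $\Tr(\lambda^p)=\Tr(\lambda)^p$. Consider the nonzero $k$-linear map
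$$t\colon k'\to V,\qquad t(\lambda)=\sum_i\Tr(\lambda y_i)\,e_i=\sum_j\Tr(\lambda y_j^p)\,\varphi(e_j).$$
The second expression gives $C(t(\lambda))=\sum_j\Tr(c(\lambda)y_j)\,e_j=t(c(\lambda))$. Thus $t$ is a morphism of Cartier modules, and it is surjective because $V$ is simple. So $h(V)$ is a quotient of $h(k')=\HH^{r+1}_p(k')=0$.
\end{proof}

\begin{crl2}\label{invariance}
Let $k'/k$ be an extension of fields of characteristic $p$.
\begin{enumerate}
\item[(i)] If it is finite, then $\dim_p(k')=\dim_p(k)$.
\item[(ii)] If it is separable algebraic, then $\dim_p(k')\le\dim_p(k)$.
\end{enumerate}
\end{crl2}

\begin{proof}
The two fields have the same $p$-rank $r$, which we may assume finite. By \eqref{bounds}, it is enough to compare the conditions $\dim_p(k)=r$ and $\dim_p(k')=r$.

(i) The first implies the second by definition. Assume the second, and let $V$ be a Cartier module over $k$. Then $V'=\Hom_k(k',V)$ is a Cartier module over $k'$, with $(Cf)(y)=C(f(y^p))$. Evaluation at $1$ maps $V'$ onto $V$ and commutes with $C$. Since $h(V')=0$, we get $h(V)=0$.

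(ii) Assume $\dim_p(k)=r$. A finite extension of $k'$ is separable algebraic over some finite extension $l$ of $k$. It is therefore a union of finite extensions of $l$ with a common $p$-basis, and $1-c$ is surjective on each of them.
\end{proof}

Assertion (ii) also holds in characteristic zero, because $G_{k'}$ is a closed subgroup of $G_k$.

\subsection{Kato's theorem}

\begin{thm2}[K.~Kato, \cite{Kato}; see also \cite{CT}]\label{kato}
If $\OO$ is an excellent henselian discrete valuation ring whose residue field $\kappa$ has characteristic $p$, then $\dim_p(\Frac\OO)=1+\dim_p(\kappa)$.
\end{thm2}

\section{Lower bound for $\dim_p(K)$}\label{lower}

Let $A$, $K$, $k$ be as in \ref{main}, and put $d=\dim(A)$. We show by induction on $d$ that
\begin{equation}
\dim_p(K)\ge d+\dim_p(k).
\end{equation}
The case $d=0$ is trivial. For $d\geq1$, choose a prime $\pp$ of height one containing $p$. As $A$ is catenary, the excellent henselian local domain $A/\pp$ has dimension $d-1$. Let $\OO$ be the henselization, at a maximal ideal, of the normalization of $A_\pp$. This is an excellent henselian discrete valuation ring. Its fraction field is separable algebraic over $K$, and its residue field is finite over $\Frac(A/\pp)$. By \ref{invariance}, \ref{kato} and the induction hypothesis,
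$$\dim_p(K)\ge\dim_p(\Frac\OO)=1+\dim_p(\Frac(A/\pp))\ge d+\dim_p(k).$$

This proves \ref{main} when $\dim_p(k)$ is infinite. \emph{From now on $k$ has finite $p$-rank $r$.}

\section{Upper bound for $\dim_p(K)$: the equal characteristic case}\label{equal}

For $A$ of characteristic $p$, we deduce the inequality
\begin{equation}\label{upper-equal}
\dim_p(K)\le d+\dim_p(k)
\end{equation}
from the following extension of \ref{field} to local rings.

\begin{prp}\label{hensel}
Let $(A,\MM)$ be a henselian noetherian local ring of characteristic $p$, finite over $A^p$. Assume that the $p$-dimension of its residue field equals its $p$-rank. Then $h(M)=0$ for every Cartier module $M$ over $A$.
\end{prp}

\begin{proof}
It suffices to prove the following.
\begin{center}
$(\star)$\quad \emph{If $M\neq0$, the subgroup $(1-C)M$ contains a nonzero $A$-submodule.}
\end{center}
Indeed, let $M_0$ be the sum of all the $A$-submodules contained in $(1-C)M$. Then $C(M_0)$ is an $A$-submodule, and it lies in $(1-C)M$ because $Cm=m-(1-C)m$. So $M_0$ is stable under $C$. By construction $(1-C)(M/M_0)$ contains no nonzero submodule, and $(\star)$ gives $M_0=M$.

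To prove $(\star)$, we may replace $M$ by any nonzero Cartier submodule. Let $\pp$ be maximal among the associated primes of $M$. The elements killed by $\pp$ form a nonzero torsion-free $A/\pp$-module, which is stable under $C$ since $aC(m)=C(a^pm)$. So we may assume that $A$ is a domain and that $M$ is torsion-free. Intersecting $M$ with a simple Cartier submodule of $M\otimes_A\Frac A$, we may also assume that $V=M\otimes_A\Frac A$ is simple.

If $C=0$ there is nothing to prove, and if $A$ is a field we apply \ref{field}. Otherwise let $\varphi\colon V\to V$ be as in \ref{phi}. Choose a basis $e_1,\dots,e_s$ of $V$ inside $M$, and write $\varphi(e_j)=\sum_ia_{ij}e_i$. Multiplying all the $e_i$ by a nonzero $f\in A$ multiplies the $a_{ij}$ by $f^{p-1}$. Since $\MM\ne0$, we may therefore assume $a_{ij}\in\MM$. Then $\Lambda=\bigoplus Ae_i\subset M$ is stable under $\varphi$. For $(z_i)\in A^s$, the system
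$$y_i-\sum_ja_{ij}y_j^p=z_i\qquad(1\le i\le s)$$
has the identity as Jacobian matrix and has the solution $y=z$ modulo $\MM$. By Hensel's lemma it has a solution in $A^s$. Hence
$$\Lambda=(1-\varphi)\Lambda=(C-1)\varphi(\Lambda)\subset(1-C)M.\qedhere$$
\end{proof}

\subsection{Proof of \eqref{upper-equal}}
By \ref{kunz}, $A$ is finite over $A^p$ and $K$ has $p$-rank $d+r$. If $\dim_p(k)=r+1$, we conclude by \eqref{bounds}. Suppose $\dim_p(k)=r$, and let $K'/K$ be a finite extension. By \eqref{top}, we must show that $1-c$ is surjective on $K'$.

The integral closure $A'$ of $A$ in $K'$ is finite over $A$, hence over $A'^p$. So $c(A')$ is a finitely generated $A'$-submodule of $K'$, and $g\,c(A')\subset A'$ for some nonzero $g\in A'$. For every nonzero $f\in gA'$ we have
$$c(f^{-p}A')=f^{-1}c(A')\subset f^{-2}A'\subset f^{-p}A'.$$
Thus $K'$ is a union of Cartier modules $f^{-p}A'$ over $A$. By \ref{hensel}, $1-c$ is surjective on each of them. \qed

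\section{Upper bound for $\dim_p(K)$: the mixed characteristic case}\label{mixed}

\subsection{}
Suppose now that $K$ has characteristic zero, so that $d\ge1$. We show by induction on $d$ that
\begin{equation}\label{upper-mixed}
\cd_p(K)\le n,\qquad\text{where } n=d+\dim_p(k).
\end{equation}
All modules over profinite groups will be discrete and killed by $p$, and their tensor products are taken over $\FF_p$. We use freely the general properties of $\cd_p$ in \cite[I, \S3]{CG}.

\subsection{Reduction to a power series ring}\label{reduction}

\begin{thm2}[D.~Popescu, {\cite[Theorem 1.3]{Popescu}}]
Let $A$ be an excellent henselian local ring. Every solution in $\widehat A$ of a finite system of polynomial equations over $A$ is a limit of solutions in $A$.
\end{thm2}

Applied to the equation $XY=0$, this shows that $\widehat A$ is a domain. Let $\widehat K$ be its fraction field. A finitely generated $K$-subalgebra of $\widehat K$ has the form $K[a_1/a_0,\dots,a_s/a_0]$ with $a_i\in\widehat A$. It admits a $K$-homomorphism to $K$: homogenize its defining equations, clear denominators, and approximate $(a_i)$ by a solution in $A$ with $a_0\neq0$. Since \'etale cohomology commutes with filtered colimits of rings, $\HH^i(K,M)\to\HH^i(\widehat K,M)$ is injective for every $G_K$-module $M$. So we may assume that $A$ is complete.

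Adjoining $\mu_p$ to $A$ changes neither $\cd_p(K)$, the degree being prime to $p$, nor $n$, by \ref{invariance}. Cohen's structure theorem then makes $A$ finite over a subring
$$R=\OO[[x_1,\dots,x_{d-1}]],$$
where $\OO$ is a complete discrete valuation ring of characteristic zero that contains $\mu_p$ and has residue field finite over $k$. We call the fraction field of any such ring $R$ a \emph{standard field}. We equip it with the $\pi$-adic valuation $v$, where $\pi$ is a uniformizer of $\OO$.

It is enough to prove that standard fields have $\cd_p\le n$. For $d=1$ this follows from \ref{kato}, so we assume $d\ge2$.

\subsection{Unramified extensions of a valued field}\label{valued}
In this subsection $K$ is any field of characteristic zero containing $\mu_p$, and $v$ is a discrete valuation on $K$, with completion $K_v$. A finite extension of $K$ is called \emph{unramified} if every place above $v$ has ramification index $1$ and separable residue extension. Let $G=G_K$, let $D\simeq G_{K_v}$ be a decomposition group, and let $N$ be the closed subgroup generated by all the inertia groups above $v$. Then $\Pi=G/N$ is the Galois group of the union of the unramified extensions.

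Fix an isomorphism $\mu_p\simeq\FF_p$. For a field $L\supset K$, we have $\HH^1(L,\FF_p)=L^\times/L^{\times p}$. The classes of $\HH^2(L,\FF_p)$ that die in $L(a^{1/p})$ are the symbols $(a,u)$, and $(a,u)=0$ if and only if $u$ is a norm from $L[X]/(X^p-a)$ (\cite[XIV, \S\S1--2]{CL}). In particular $(a,t^p-a)=0$ for every $t\in L$ with $t^p\neq a$.

\begin{lmm2}\label{symbol}
Let $L/K$ be a finite extension and let $a,u\in L^\times$. If $(a,u)$ vanishes in $L_w$ for every place $w$ above $v$, then it vanishes in $LK'$ for some unramified extension $K'/K$.
\end{lmm2}

\begin{proof}
We may assume that $a\notin L^{\times p}$. The polynomial map $y\mapsto ay^p$ from the $K$-vector space $L$ to itself has invertible differential at $1$. Its image is therefore Zariski dense, and contains a primitive element. So we may also assume $L=K(a)$.

Let $e=[L:K]$. Choose $s_1,\dots,s_e\in K^\times$ with distinct $p$-th powers, and put $g_0=\prod_i(X-s_i^p)$. Let $g\in K[X]$ be the unique monic polynomial of degree $e$ such that
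$$g(a)=u\,g_0(a).$$
By hypothesis $u\in L\otimes_KK_v$ is a norm from $L(a^{1/p})\otimes_KK_v$, in which $L(a^{1/p})$ is dense. Dividing $u$ by a norm from $L(a^{1/p})$, we can thus make it as close to $1$ as we like without changing $(a,u)$. Then $g$ is as close to $g_0$ as we like. Since $g_0(X^p)$ has $pe$ distinct roots in $K$, Hensel's lemma lets us assume that $g(X^p)$ splits over $K_v$.

The splitting field $K'$ of $g(X^p)$ over $K$ is Galois and embeds in $K_v$, so it is unramified. Write $g=\prod_i(X-t_i^p)$ with $t_i\in K'$. Then
$$u=\prod_{i=1}^e\frac{t_i^p-a}{s_i^p-a},$$
so $(a,u)$ vanishes in $LK'$.
\end{proof}

Let $I$ be the $G$-module of locally constant functions $G/D\to\FF_p$, and define $Q$ by the exact sequence
\begin{equation}\label{sequence}
0\to\FF_p\to I\to Q\to0 .
\end{equation}
Shapiro's lemma gives $\HH^i(G,I\otimes M)=\HH^i(D,M)$ for every $G$-module $M$. For $L/K$ finite, the orbits of $G_L$ on $G/D$ correspond to the places $w$ above $v$, so it also gives $\HH^i(G_L,I)=\bigoplus_{w}\HH^i(L_w,\FF_p)$. The map $L^\times\to\bigoplus_wL_w^\times/L_w^{\times p}$ is surjective, by weak approximation and because $L_w^{\times p}$ is open. Hence the connecting map of \eqref{sequence} is an isomorphism
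\begin{equation}\label{sha}
\HH^1(G_L,Q)\simeq\ker\Big(\HH^2(L,\FF_p)\to\bigoplus_{w\mid v}\HH^2(L_w,\FF_p)\Big),
\end{equation}
compatible with restriction.

\begin{lmm2}\label{acyclic}
For every $G$-module $M$ and every $i\ge1$, we have $\HH^i(N,Q\otimes M)=0$.
\end{lmm2}

\begin{proof}
Let $S$ be a pro-$p$ Sylow subgroup of $N$. We first show that $\HH^1(S,Q)=0$. Suppose that $\gamma$ is a nonzero class. It dies on an open normal subgroup, and the quotient is a $p$-group. So there are open subgroups $S''\subset S'$ of $S$, with $S''$ normal of index $p$ in $S'$, such that $\gamma|_{S'}\neq0$ and $\gamma|_{S''}=0$. Their fixed fields have the form $E(a^{1/p})\supset E$, and $E$ contains every unramified extension of $K$.

By continuity there is a finite extension $L\subset E$ of $K$, containing $a$, such that $\gamma|_{S'}$ comes from a class $\gamma_L\in\HH^1(G_L,Q)$ that dies in $L(a^{1/p})$. Under \eqref{sha}, $\gamma_L$ is a symbol $(a,u)$ vanishing at all places above $v$. By \ref{symbol}, and by \eqref{sha} for $LK'$, the class $\gamma_L$ dies in a field $LK'\subset E$. This contradicts $\gamma|_{S'}\neq0$.

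Every finite $S$-module is an iterated extension of copies of $\FF_p$. So $\HH^1(S,Q\otimes M)=0$ for all finite $S$-modules $M$, and then for all $S$-modules. Embed $M$ in the coinduced module $M'$ of locally constant functions $S\to M$. Then $Q\otimes M'$ is also coinduced, so
$$\HH^{i+1}(S,Q\otimes M)\simeq\HH^i(S,Q\otimes(M'/M))\qquad(i\ge1).$$
By induction on $i$ these groups vanish. The lemma follows, since restriction from $N$ to $S$ is injective.
\end{proof}

\begin{prp2}\label{criterion}
Let $n\geq0$ be an integer such that
\begin{enumerate}
\item[(a)] $\cd_p(K_v)\le n$;
\item[(b)] the inflation $\HH^{n+1}(\Pi,M)\to\HH^{n+1}(G,M)$ is zero for every $\Pi$-module $M$.
\end{enumerate}
Then $\cd_p(K)\le n+1$, and $\HH^{n+1}(L,\FF_p)=0$ for every unramified extension $L/K$.
\end{prp2}

\begin{proof}
Let $M$ be a $G$-module and put $T=(Q\otimes M)^N$. For $i\ge n$ we have maps
\begin{equation}\label{onto}
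\HH^i(\Pi,T)\xrightarrow{\ \sim\ }\HH^i(G,Q\otimes M)\twoheadrightarrow\HH^{i+1}(G,M).
\end{equation}
The first is bijective by \ref{acyclic} and the Hochschild--Serre spectral sequence. The second is the connecting map of \eqref{sequence} tensored with $M$, and it is surjective by (a). The first map factors through the inflation to $\HH^i(G,T)$, so by (b) it is zero for $i=n+1$. Thus $\HH^{n+2}(G,M)=0$, and $\cd_p(K)\le n+1$.

Next, $I^N\to Q^N$ is surjective. Indeed, if $f\in I$ is $N$-invariant modulo constants, then $\sigma\mapsto\sigma f-f$ is a continuous homomorphism $N\to\FF_p$. It vanishes on each inertia group, since such a group fixes a point of $G/D$. So it is zero.

If $N$ acts trivially on $M$, we therefore have an exact sequence of $\Pi$-modules
$$0\to M\to I^N\otimes M\to T\to0 .$$
By naturality of connecting maps, the surjection \eqref{onto} for $i=n$ factors as
$$\HH^n(\Pi,T)\to\HH^{n+1}(\Pi,M)\to\HH^{n+1}(G,M).$$
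By (b), $\HH^{n+1}(G,M)=0$. For $L/K$ unramified, take $M=\FF_p[G/G_L]$ and apply Shapiro's lemma.
\end{proof}

\subsection{The case of a standard field}
We return to $n=d+\dim_p(k)$.

\begin{prp2}\label{standard}
Every standard field $K=\Frac R$ satisfies conditions \textup{(a)} and \textup{(b)} of \ref{criterion}.
\end{prp2}

\begin{proof}
(a) The residue field $\Frac(R/\pi)$ of $v$ has $p$-dimension at most $n-1$, by \eqref{upper-equal}. Now apply \ref{kato}.

(b) Every class of $\HH^{n+1}(\Pi,M)$ comes from $\Gal(L/K)$ for some finite unramified Galois extension $L/K$. So it suffices to show that $G\to\Gal(L/K)$ factors through a profinite group with $\cd_p\le n$.

The integral closure of $R_{(\pi)}$ in $L$ reduces modulo $\pi$ to an \'etale algebra over the infinite field $\Frac(R/\pi)$. Such an algebra is generated by one element. Lift a generator, and multiply it by an element of $R\smallsetminus\pi R$ to make it integral over $R$. We obtain $L=K(\theta)$, where $\theta$ has a minimal polynomial $P\in R[X]$ with discriminant $\Delta\notin\pi R$.

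Write $x=x_{d-1}$ and $B=\OO[[x_1,\dots,x_{d-2}]]$. After a change of variables $x_i\mapsto x_i+x^{m_i}$ ($i\le d-2$), the series $\Delta$ is nonzero modulo $\MM_B$. Weierstrass division then gives $R=B[x]+x\Delta^2R$ (for both facts, see \cite[VII, \S3, nos.~7--8]{Bourbaki}). So there is a monic polynomial $P_1\in B[x][X]$ with
$$P_1\equiv P\pmod{x\Delta^2}.$$
In the complete local ring $R[\theta]$, the element $P'(\theta)$ divides $\Delta$. Hence $P_1'(\theta)$ is a unit multiple of $P'(\theta)$, and $P_1(\theta)\in xP_1'(\theta)^2R[\theta]$. By Newton's form of Hensel's lemma (\cite[Theorem 7.3]{Eisenbud}), $P_1$ has a root $\theta_1\in\theta+xR[\theta]$. Nakayama's lemma gives $R[\theta_1]=R[\theta]$. Thus $L=K(\theta_1)$, and $\theta_1$ is algebraic over $F(x)$, where $F=\Frac B$.

The kernel of the restriction map $G\to G_{F(x)}$ fixes $\theta_1$, hence fixes $L$. So $G\to\Gal(L/K)$ factors through the image of $G$ in $G_{F(x)}$. This is a closed subgroup, and
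$$\cd_p(F(x))\le1+\cd_p(F)\le n$$
by Tsen's theorem (\cite[II, \S4.2]{CG}) and the induction hypothesis for $B$.
\end{proof}

\subsection{Elimination of ramification}

\begin{thm2}[H.~Epp, \cite{Epp}, with the correction \cite{Kuhlmann}]\label{epp}
Let $W$ be a complete discrete valuation ring of characteristic zero, with perfect residue field $k_0$ of characteristic $p$. Let $U$ be a discrete valuation ring dominating $W$, with residue field $\kappa$. Assume that $\kappa^{p^\infty}=\bigcap_i\kappa^{p^i}$ is algebraic over $k_0$. Then there is a finite extension of $\Frac W$, with valuation ring $W'$, such that a uniformizer of $W'$ is a uniformizer at every maximal ideal of the normalization of $U\otimes_WW'$.
\end{thm2}

\begin{crl2}\label{cofinal}
Every finite extension $L$ of a standard field $K$ has a finite extension $L'$ that is an unramified extension of some standard field.
\end{crl2}

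\begin{proof}
We may assume that $L/K$ is Galois. Write $K=\Frac R$ as in \ref{reduction}, let $k_1$ be the residue field of $\OO$, and put $k_0=k_1^{p^\infty}$. The Witt ring $W(k_0)$ embeds in $\OO$, and $W=W(k_0)[\mu_p]\subset\OO$ is a complete discrete valuation ring with residue field $k_0$. Let $U\subset L$ be the ring of a place above $v$. Its residue field $\kappa$ is finite over $\kappa_0=\Frac k_1[[x_1,\dots,x_{d-1}]]$.

We check the hypothesis of \ref{epp}. A nonzero element of $\kappa_0^{p^\infty}$ is a unit of the factorial ring $k_1[[x_1,\dots,x_{d-1}]]$, and so are its $p^i$-th roots. It follows that $\kappa_0^{p^\infty}=k_0$. If $a=b^{p^i}$ in $\kappa$, the coefficients of the characteristic polynomial of $a$ over $\kappa_0$ are the $p^i$-th powers of those of $b$. So for $a\in\kappa^{p^\infty}$ they lie in $k_0$, as required.

Let $W'$ be given by \ref{epp}, with uniformizer $\pi'$. It works for all the places of $L$ above $v$, because $\Gal(L/K)$ permutes them transitively and fixes $W$. Let $L'$ be a compositum of $L$ and $\Frac W'$ over $\Frac W$, and let $A'$ be the integral closure of $R$ in $L'$. This is a complete normal local domain of dimension $d$. It contains $W'$, and its residue field is finite over $k$. By going-down, the minimal primes of $\pi'A'$ lie above $\pi R$, so $\pi'$ is a uniformizer at each of them. Lemma \ref{parameters}, applied to $W'\subset A'$, gives the required standard field.
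\end{proof}

\subsection{End of the proof}
Let $K$ be a standard field and $M$ a finite $G_K$-module. By \ref{cofinal}, there is a finite extension $L/K$ such that $G_L$ acts trivially on $M$ and $L$ is unramified over some standard field $K'$. Applying \ref{standard} and \ref{criterion} to $K$ and to $K'$, we get
$$\cd_p(K)\le n+1\qquad\text{and}\qquad\HH^{n+1}(L,M)=0 .$$
The first relation makes $\HH^{n+1}(K,-)$ right exact. So the surjection $\mathrm{Ind}_{G_L}^{G_K}M\to M$ induces a surjection $\HH^{n+1}(L,M)\to\HH^{n+1}(K,M)$, and $\HH^{n+1}(K,M)=0$. This proves \eqref{upper-mixed}, and with it Theorem \ref{main}. \qed

\section{Appendix: the choice of parameters}\label{appendix}

The proof below uses Gabber's idea of perturbing both the parameters and the lifts of a $p$-basis (\cite[\S7]{GO}, \cite[IV]{ILO}). Since the $p$-rank is finite, the two can be perturbed together, using only absolute differentials.

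\begin{lmm}\label{parameters}
Let $(A,\MM)$ be a complete noetherian normal local domain of characteristic zero and dimension $d\ge2$, whose residue field $k$ has characteristic $p$ and finite $p$-rank $r$. Let $W\subset A$ be a complete discrete valuation ring dominated by $A$, with perfect residue field $k_0$ and uniformizer $\pi$. Assume that $\pi$ is a uniformizer at each minimal prime of $\pi A$.

Then $A$ is finite over a subring $R=\OO[[x_1,\dots,x_{d-1}]]$, where $\OO\supset W$ is a complete discrete valuation ring with uniformizer $\pi$ and residue field $k$, such that $\Frac A/\Frac R$ is unramified for the $\pi$-adic valuation.
\end{lmm}

\begin{proof}
Let $\pp_1,\dots,\pp_s$ be the minimal primes of $\pi A$, and put $\kappa_j=\Frac(A/\pp_j)$. By \ref{kunz}, each $\Omega^1_{\kappa_j}$ has dimension $m=r+d-1$. Choose $a_1,\dots,a_m\in A$ such that $a_1,\dots,a_r$ lift a $p$-basis of $k$ and the ideal $J=(\pi,a_{r+1},\dots,a_m)$ is $\MM$-primary. Both properties persist if we add elements of $\MM J$ to the $a_i$, the second by Nakayama's lemma.

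We use this freedom to make $da_1,\dots,da_m$ a basis of every $\Omega^1_{\kappa_j}$. Suppose that $da_1,\dots,da_{i-1}$ are independent in each $\Omega^1_{\kappa_j}$, where $i\le m$, and call their span $Z_j$. The ideal $\MM J\cap\bigcap_{l\ne j}\pp_l$ has nonzero image in $A/\pp_j$. Every element of $\kappa_j$ is a quotient of two elements of this image, so their differentials span $\Omega^1_{\kappa_j}$. The ideal therefore contains an element $\varepsilon_j$ with $d\varepsilon_j\notin Z_j$. Add to $a_i$ the sum of the $\varepsilon_j$ over those $j$ for which $da_i\in Z_j$. Since $\varepsilon_j$ vanishes in $\kappa_l$ for $l\neq j$, we now have $da_i\notin Z_j$ for all $j$, and we continue with $a_{i+1}$.

By Cohen's theorem (\cite[IX, \S2, no.~2]{Bourbaki}), the lifts $a_1,\dots,a_r$ lie in a complete discrete valuation ring $\OO_0\subset A$ with uniformizer $p$ and residue field $k$. As $k_0$ is perfect, the inclusion $k_0\subset k$ lifts to $W(k_0)\to\OO_0$, and its lift to $A$ is unique. So $\OO_0$ contains the subring $W(k_0)$ of $W$. Now $W=W(k_0)[\pi]$, and $\pi$ satisfies an Eisenstein equation over $W(k_0)$. Hence $\OO=\OO_0[\pi]$ is a complete discrete valuation ring containing $W$, with uniformizer $\pi$ and residue field $k$.

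The homomorphism $R=\OO[[x_1,\dots,x_{d-1}]]\to A$, $x_i\mapsto a_{r+i}$, is finite because $J$ is $\MM$-primary. It is injective because $R$ is a domain of dimension $d$. Each place of $\Frac A$ above $\pi R$ is given by one of the $\pp_j$, so it has ramification index $1$. Its residue extension $\kappa_j/\Frac(R/\pi)$ is finite and has no nonzero relative differentials, since $R$ contains all the $a_i$. It is therefore separable.
\end{proof}

\end{document}
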